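# Smash products without cofibrancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known invariance theorems for the smash product of structured spectra require one factor to be cofibrant or flat. We show that for orthogonal spectra this requirement can be replaced by hypotheses on the underlying spaces alone. If the levels of $X$, $Y$ and $X\wedge Y$ are CW complexes, then $X\wedge Y$ is the derived smash product, whatever the structure maps are. Corresponding statements hold equivariantly, globally, and for the Hill–Hopkins–Ravenel norm. If equivalences are measured by Steenrod homology theories, the smash product is homotopy invariant on all levelwise paracompact orthogonal spectra. For symmetric spectra the answer is the opposite: we construct a levelwise contractible symmetric spectrum of simplicial sets whose smash square is not stably trivial.

## 1. Introduction

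When does the point-set smash product of two spectra have the correct homotopy type?

**Previous results.** Smashing with a cofibrant symmetric or orthogonal spectrum preserves stable equivalences [HSS, MMSS]. The best known general results weaken cofibrancy to *flatness*, which asks the latching maps to be cofibrations.

- Smashing with a flat symmetric spectrum preserves stable equivalences [HSS, §5.3] and $\pi_*$-isomorphisms. A smash product of semistable spectra is semistable if one factor is flat [S08, §4].
- Smashing with a flat orthogonal spectrum preserves equivariant and global equivalences [S18, Theorems 3.5.10 and 4.3.27].
- The norm is homotopical on cofibrant spectra and on cofibrant commutative rings [HHR, Appendix B].

Establishing flatness for a given construction can be substantial work; see [PZ] for a recent example.

Unstably, no such hypothesis is needed. The box product is fully homotopical for orthogonal spaces [S18, Theorem 1.3.2]. Sagave and Schwede [SS] took up the general question of which convolution products are fully homotopical, and proved that those of $I$-simplicial sets and tame $M$-simplicial sets are. To my knowledge, for the smash product of spectra with well-behaved levels there has been neither a theorem of this kind nor a counterexample.

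**Results.** Call an orthogonal spectrum *paracompact* if all its levels are paracompact Hausdorff. This includes spectra whose levels are CW complexes or metrizable. Call it *of CW type* if its levels have the based homotopy type of CW complexes. An orthogonal $G$-spectrum $X$ is of CW type if this holds for $X(V)^\Gamma$, for all closed $\Gamma\le G$ and all $\Gamma$-representations $V$. These conditions do not mention the structure maps.

**Theorem A.**

1. *Let $X,Y$ be paracompact orthogonal spectra of CW type. Then $X\wedge^LY\to X\wedge Y$ is split injective on homotopy groups. If $X\wedge Y$ is of CW type, it is a stable equivalence.*
2. *The same holds for orthogonal $G$-spectra, for every compact Lie group $G$. Split injectivity then refers to geometric fixed point homotopy groups.*
3. *Let $G$ be finite, $\Gamma\le G$, and $X$ a paracompact $\Gamma$-spectrum of CW type. If the norm $N_\Gamma^GX$ is of CW type, then it is the derived norm.*

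By (2), if the $n$-th levels of $X$, $Y$ and $X\wedge Y$ are based $O(n)$-CW complexes for all $n$, then $X\wedge Y$ is also the derived smash product in global homotopy theory.

Some point-set hypothesis is unavoidable if one uses homotopy groups. Let $K=\{0\}\cup\{1/i: i\geq 1\}$, based at $0$. By [EK], $\Sigma^\infty K$ is connective with $\pi_0=\prod_{\mathbb N}\mathbb Z$. The map
$$\pi_0\Sigma^\infty K\otimes\pi_0\Sigma^\infty K\to\pi_0\Sigma^\infty(K\wedge K)=\textstyle\prod_{\mathbb N\times\mathbb N}\mathbb Z$$
hits only matrices of finite rank.

This defect disappears if we use homology theories suited to general compact spaces. In §2 we define *Steenrod equivalences*. Between spectra of CW type, they are exactly the stable equivalences.

**Theorem B.** *Let $X\to X'$ be a Steenrod equivalence of paracompact orthogonal spectra. Then $X\wedge Y\to X'\wedge Y$ is a Steenrod equivalence for every paracompact orthogonal spectrum $Y$.*

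Theorem B assumes nothing about the smash products. I do not know whether the hypothesis on $X\wedge Y$ in Theorem A can be dropped when $X$ and $Y$ are levelwise CW complexes.

For symmetric spectra, even the injectivity in Theorem A fails, and for combinatorial reasons.

**Theorem C.** *In symmetric spectra of simplicial sets:*

1. *There is a quotient $X$ of $\Sigma^\infty S^1$ such that $X\wedge^LX\to X\wedge X$ is zero on a wedge summand $S^2$.*
2. *There is a levelwise weakly contractible $C$ such that $C\wedge C$ is neither stably trivial nor semistable.*

So flatness cannot be removed from any of the three results on symmetric spectra quoted above.

**Method.** The starting point is Schwede's notion of tameness [S08], which says that elements have finite supports. We show that points of an orthogonal spectrum have supports too, and that these are *affine* subspaces (§3). A point is *centred* if its support contains the origin. Centred points of a smash product stably factor uniquely (§4), and only centred points contribute to stable homology (§5). These facts are combined in §6. Theorem C is proved independently in §7.

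## 2. The comparison theorem

### Conventions

Spaces are compactly generated weak Hausdorff, and "compact" includes Hausdorff. We write $P^+$ for the one-point compactification of $P$, and $a_+=\max(a,0)$.

Let $X$ be an orthogonal spectrum and $B\subset V$ inner product spaces, with orthogonal complement $V\ominus B$. For $x\in X(B)$ and $w\in V\ominus B$, write $x\cdot w\in X(V)$ for the image under the structure map. Put $x^V=x\cdot0$.

Let $Z=\bigwedge_{j\in J}X_j$, with $J$ finite and nonempty. By the coend formula, $Z(V)$ is a quotient space of
$$\coprod_{(a_j)}\mathbf O\big(\textstyle\bigoplus_j\mathbb R^{a_j},V\big)\times\prod_jX_j(\mathbb R^{a_j}).\tag{2.1}$$
So every point has a *presentation* $z=(\prod x_j)\cdot u$. Here $x_j\in X_j(B_j)$, the $B_j\subset V$ are pairwise orthogonal, and $u\perp\bigoplus B_j$.

A based map $Z(V)\to\mathbb R$ is the same as a continuous function of presentations that vanishes when some $x_j=*$ or $u=\infty$, and is invariant under the *moves*
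$$(\dots,x_j\cdot w,\dots;\,u)\ \leftrightarrow\ (\dots,x_j,\dots;\,w+u).$$

Let $G$ be a compact Lie group. A *$G$-family* consists of a finite nonempty $G$-set $J$, orthogonal spectra $X_j$, and a continuous $G$-action on $\bigvee X_j$ with $gX_j=X_{gj}$. Then $Z$ is a $G$-spectrum. Trivial $G$-sets give smash products of $G$-spectra, and $J=G/\Gamma$ gives the norm. Put
$$H(V)=\bigwedge_jX_j(V).$$
This is the classical "handicrafted" smash product. Multiplication gives $G$-maps $\mu:H(V)\to Z(V^J)$ for all $G$-representations $V$.

### Steenrod theories

A *Steenrod theory* is a sequence of homotopy invariant functors $h_k$ from based compact spaces to abelian groups, with natural long exact sequences
$$\cdots\to h_k(A)\to h_k(K)\to h_k(K/A)\to h_{k-1}(A)\to\cdots$$
for **all** closed based subspaces $A\subset K$. We extend $h$ to all based spaces by taking the colimit over compact subspaces.

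For an orthogonal spectrum put $h_k(X)=\operatorname{colim}_nh_{k+n}(X(\mathbb R^n))$. A *Steenrod equivalence* is a morphism that induces isomorphisms for every Steenrod theory.

The basic example is Steenrod stable homotopy (compare [KKS]). For compact $K$, let $\mathbb DK$ be the spectrum $n\mapsto\operatorname{map}_*(K,S^n)$. By Borsuk's homotopy extension theorem, $\mathbb DK\to\mathbb DA$ is a levelwise Serre fibration with fibre $\mathbb D(K/A)$. Hence
$$\pi^{\rm St}_k(K)=[\Sigma^k\mathbb DK,\mathbb S]$$
is a Steenrod theory. By Spanier–Whitehead duality it agrees with stable homotopy on finite complexes, and hence on all spaces of CW type.

Every Steenrod theory restricts to a generalized homology theory with compact supports on CW complexes. Together with the example, this shows that between spectra of CW type the Steenrod equivalences are exactly the stable equivalences.

Fix representations $V_1\subset V_2\subset\cdots$ exhausting a complete $G$-universe, with $\dim(V_{n+1}\ominus V_n)\ge2$. Put $N_n=V_n^J$. A *system* $K$ is a sequence of based $G$-spaces $K_n$ with $G$-maps $K_n\wedge S^{N_{n+1}\ominus N_n}\to K_{n+1}$. After choosing bases of the spaces $(N_{n+1}\ominus N_n)^G$, define
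$$h^G_k(K)=\operatorname{colim}_n\,h_{k+\dim N_n^G}(K_n^G).$$
We regard $H$ and $Z$ as the systems $H(V_n)$ and $Z(N_n)$.

**Theorem 2.1.** *For every $G$-family of paracompact orthogonal spectra and every Steenrod theory $h$, the map $\mu:h^G_*(H)\to h^G_*(Z)$ is an isomorphism.*

The proof occupies §§3–6. We first record a point-set lemma and deduce Theorems A and B.

**Lemma 2.2.** *Let $q:E\to Q$ be a quotient map, $E_0\subset E$ closed, and $\varphi:E_0\to P$ continuous with $P$ paracompact Hausdorff. Let $A$ be contained in a compact subspace of $Q$. Suppose that for each $a\in A$ the fibre $q^{-1}(a)$ lies in $E_0$ and $\varphi$ is constant on it. Then $\varphi(q^{-1}A)$ has compact closure.*

*Proof.* Suppose not. Pseudocompact paracompact spaces are compact, so by Tietze's theorem some continuous $f:P\to\mathbb R$ is unbounded on $\varphi(q^{-1}A)$. Choose distinct $a_i\in A$ such that the values of $|f\varphi|$ on their fibres tend to infinity. These fibres form a locally finite family of closed sets. So every subset of $\{a_i\}$ is closed in $Q$, which contradicts compactness. ∎

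In particular, every compact subset of a finite smash product of paracompact spaces lies in a smash product of compact subspaces.

*Proof of Theorem B.* For compact $K$, the functor $h^K=h(-\wedge K)$ is a Steenrod theory. Theorem 2.1 and Lemma 2.2 give, naturally in $X$,
$$h_*(X\wedge Y)\cong\operatorname{colim}_n\ \operatorname{colim}_{K\subset Y(\mathbb R^n)}h^K_{*+n}(X).$$
The right side is invariant under Steenrod equivalences. ∎

*Proof of Theorem A.* Each case concerns a $G$-family $(X_j)$. Choose cofibrant replacements $X_j^c\to X_j$, compatibly with $G$, by attaching cells in countably many stages. Then $Z^c=\bigwedge X_j^c$ is the derived product or norm, and it is cofibrant [MM; HHR, Appendix B].

The levels of $X_j^c$ are built in countably many stages by attaching disjoint unions of compact manifolds along their boundaries. So they are paracompact, by the same argument as for CW complexes [Mi]. Cofibrant spectra are of CW type by equivariant triangulation [Il].

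Fix a closed subgroup $\Gamma\le G$, restrict the families to $\Gamma$, and take $h=\pi^{\rm St}$. For a system $K$ put
$$\Phi^\Gamma_k(K)=\operatorname{colim}_n\pi_{k+\dim N_n^\Gamma}(K_n^\Gamma).$$
For a spectrum these are the geometric fixed point homotopy groups. The Hurewicz map $\Phi^\Gamma_*(K)\to h^\Gamma_*(K)$ is bijective when all $K_n^\Gamma$ are of CW type.

We have
$$H(V)^\Gamma=\bigwedge_{[j]\in J/\Gamma}X_j(V)^{\Gamma_j},$$
where $\Gamma_j$ is the stabilizer of $j$. The factors are of CW type. So $h^\Gamma_*(H)$ is the homotopy of the derived smash product of the geometric fixed point spectra $\Phi^{\Gamma_j}X_j$. The same holds for $H^c$, so $h^\Gamma_*(H^c)\to h^\Gamma_*(H)$ is bijective.

By Theorem 2.1, applied to both families, the composite
$$h^\Gamma_*(Z^c)\cong\Phi^\Gamma_*(Z^c)\longrightarrow\Phi^\Gamma_*(Z)\longrightarrow h^\Gamma_*(Z)$$
is bijective. So the first arrow is split injective. If $Z$ is of CW type, both arrows are bijective. Geometric fixed point homotopy groups detect equivariant stable equivalences [S18, Proposition 3.3.10]. ∎

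## 3. Affine supports

For a subset $A$ of an inner product space, let $\operatorname{Fix}(A)$ be the group of linear isometries of that space which fix $A$ pointwise.

**Lemma 3.1.** *Let $P,Q\subset N$ be linear subspaces with $P+Q\ne N$. A closed subgroup of $O(N)$ containing $\operatorname{Fix}(P)$ and $\operatorname{Fix}(Q)$ contains $\operatorname{Fix}(P\cap Q)$.*

*Proof.* Choose a unit vector $e\perp P+Q$. The Lie algebra of the subgroup contains $e\wedge a$ for all $a\in P^\perp+Q^\perp=(P\cap Q)^\perp$. These elements generate $\mathfrak{so}((P\cap Q)^\perp)$. The subgroup also contains the reflection along $e$. ∎

**Definition.** Let $Z$ be an orthogonal spectrum and $z\in Z(V)$. Below, $U$ ranges over all inner product spaces of dimension at least $2$, and $u$ over the nonzero vectors of $U$.

- A nonempty affine subspace $A\subset V$ *supports* $z$ if $z\cdot u\in Z(V\oplus U)$ is always fixed by $\operatorname{Fix}(A+u)$.
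- The point $z$ is *inert* if $z\cdot u$ is always fixed by $O(U)$.

The space $V$ supports every point, and the base point is inert. If $A$ supports $z$, then $A+w$ supports $z\cdot w$. If $z$ is inert, so is $z\cdot w$. Both notions are compatible with isometries and with automorphisms of $Z$. They are unchanged on passing to a subspectrum containing $z$.

**Lemma 3.2.**

1. *Let $A,A'$ support $z$. If $A\cap A'\neq\emptyset$, then $A\cap A'$ supports $z$. Otherwise $z$ is inert.*
2. *Let $Z$ be levelwise Hausdorff. The inert points form a closed set. Let $z_i\to z$ be a convergent net, with $d$-dimensional supports $A_i$. If $A_i\to A$, then $A$ supports $z$. If $\operatorname{dist}(0,A_i)\to\infty$, then $z$ is inert.*
3. *If $A$ supports $z$ and $\dim U\ge2$, then $\operatorname{Fix}(A)$ fixes $z^{V\oplus U}$.*

*Proof.* (1) Apply Lemma 3.1 to the linear spans of $A+u$ and $A'+u$, both of which lie in $V\oplus\mathbb Ru$. If $A\cap A'\ne\emptyset$, their intersection is spanned by $(A\cap A')+u$. Otherwise it is contained in $V$.

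(2) Inertness is a closed condition. So is the condition "$\operatorname{Fix}(P)$ fixes $y$", for a point $y$ and an element $P$ of a Grassmannian. In the first case the spans of $A_i+u$ converge to the span of $A+u$. In the second case a subnet of them converges to a subspace of $V$.

(3) We may replace $Z$ by the subspectrum generated by $z$, which is levelwise compact. Let $u\to0$ along a line $L\subset U$. If $0\notin A$, the span of $A+u$ converges to the span of $A$, and we are done. If $0\in A$, we find that $\operatorname{Fix}(A\oplus L)$ fixes $z^{V\oplus U}$. So does $\operatorname{Fix}(V)$, and Lemma 3.1 applies. ∎

Thus a non-inert point has a smallest support
$$s(z)=v(z)+W(z),\qquad W(z)\text{ linear},\quad v(z)\perp W(z).$$
Its *rank* is $\dim W(z)$. Inert points have rank $-\infty$. A non-inert point is *centred* if $v(z)=0$. We often use that $s(z\cdot w)\subset s(z)+w$ when $z\cdot w$ is not inert. In particular, if $z\cdot w$ is centred, then $w=0$ and $z$ is centred.

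For levelwise Hausdorff $Z$, Lemma 3.2(2) has two consequences. Rank is lower semicontinuous. And $s$ is continuous on the set of points of any fixed rank $d\geq0$.

**Lemma 3.3.** *Let $z=(\prod x_j)\cdot u\in Z(V)$ be a point of a smash product.*

1. *If some $x_j$ is inert, so is $z$. Otherwise $\sum_js(x_j)+u$ supports $z$. In particular, if $z$ is centred, then $u=0$ and all $x_j$ are centred.*
2. *Let $V\subset N$ and $V\subset V'$, with $\dim V'\ge|J|\dim N$. If $u=0$, then $z^{V'}$ is a product of isometric copies of the $x_j^N$. Hence if $z^{V'}$ is centred, so are all $x_j^N$.*

*Proof.* (1) We can write $z\cdot u'=(x_j\cdot(u+u'))\prod_{i\ne j}x_i$. This proves the first claim. It also shows that $s(x_j)+\bigoplus_{i\ne j}B_i+u$ supports $z$. Now intersect over $j$.

(2) Enlarge the $B_j$ to pairwise orthogonal subspaces of $V'$ of dimension $\dim N$, and apply (1). ∎

## 4. Unique factorization of centred points

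Two presentations can represent the same point without being related by finitely many moves, because the coend is formed in weak Hausdorff spaces. We therefore separate points by continuous functions. These are built from a local position coordinate.

**Lemma 4.1.** *Let $X$ be paracompact and $x\in X(V)$, and suppose that $x^{V\oplus\mathbb R}$ is centred. Then there are a continuous $O(V)$-invariant function $\ell:X(V)\to[0,\infty)$ and a continuous equivariant map $p:\{\ell>0\}\to V$ with the following properties.*

- *$\ell(*)=0$, $\ell(x)>0$ and $p(x)=0$.*
- *For all $B\subset V$, $y\in X(B)$ and $w\in V\ominus B$,*
$$\ell(y\cdot w)=(\ell(y^V)-|w|^2)_+,\qquad p(y\cdot w)=p(y^V)+w\ \text{ if }\ell(y\cdot w)>0.\tag{4.1}$$

*Proof.* Put $N=V\oplus\mathbb Re$, with $e$ a unit vector.

*Step 1: for some $t>0$, the stabilizer of $x\cdot te$ in $O(N)$ fixes $e$.*

For small $t>0$ the point $x\cdot te$ is not inert. Write $s(x\cdot te)=A_t+te$ with $A_t\subset V$.

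If $t'\ge t$, then $A_t+t'e$ supports $x\cdot t'e$. Indeed, every vector $t'e+u$ with $0\neq u\in U$ is carried by $O(\mathbb Re\oplus U)$ to some $te+u'$ with $0\ne u'\in U$. So $A_t$ increases as $t$ decreases, and it equals a fixed $A$ for all small $t$.

By Lemma 3.2(2), $A$ supports $x^N$, so $0\in A$. Thus $te$ is the point of $s(x\cdot te)$ nearest to the origin, and the stabilizer fixes it.

Fix such a $t$. By Tietze extension from the orbit, followed by averaging, there is an equivariant map $\xi:X(N)\to N$ with $\xi(x\cdot te)=te$.

*Step 2: a function $\tau$ satisfying the first equation of (4.1).*

Choose an invariant continuous $f:X(N)\to[0,1]$ that vanishes near $*$ and has $f(x\cdot te)=1$. For $y\in X(V)$ put
$$\tau(y)=\max_{a\ge0}\big(a-c+\log f(y\cdot\sqrt a\,e)\big)_+,$$
where the constant $c\ge0$ is chosen so that $\tau(x)=t^2$. The expression being maximized vanishes for large $a$, locally uniformly in $y$. So $\tau$ is continuous, and it is invariant.

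For $y\in X(B)$, the points $(y\cdot w)\cdot\sqrt a\,e$ and $y^V\cdot\sqrt{a+|w|^2}\,e$ lie in the same $O(N)$-orbit. Since $-c+\log f\le0$, it follows that
$$\tau(y\cdot w)=(\tau(y^V)-|w|^2)_+.$$

*Step 3: construction of $\ell$ and $p$.*

Where $\tau(y)>0$, define $\beta(y)\in V$ and $\alpha(y)\in\mathbb R$ by
$$\xi\big(y\cdot\sqrt{\tau(y)}\,e\big)=\beta(y)+\alpha(y)\sqrt{\tau(y)}\,e.$$
Then $\beta(x)=0$ and $\alpha(x)=1$.

Let $y\in X(B)$ with $\tau(y\cdot w)>0$. Equivariance gives $\beta(y^V)\in B$. Apply an isometry of $N$ that fixes $B$ and sends $\sqrt{\tau(y^V)}\,e$ to $w+\sqrt{\tau(y\cdot w)}\,e$. This gives
$$\alpha(y\cdot w)=\alpha(y^V),\qquad\beta(y\cdot w)=\beta(y^V)+\alpha(y^V)w.$$

Where $\tau>0$ and $\alpha\ne0$, put
$$p=\beta/\alpha,\qquad\ell=\big(\tau-(1-1/\alpha)^2\big)_+.$$
Put $\ell=0$ elsewhere. Then $\ell$ is continuous, because $\ell\le\tau$ and $\ell$ vanishes near the zeros of $\alpha$. The displayed identities give (4.1). ∎

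**Proposition 4.2.** *Let the $X_j$ be paracompact and let $z=\prod x_j\in Z(V)$. Let $U\supset V$ with $\dim U\ge\dim V+3$, and suppose that all $x_j^U$ are centred. Then:*

1. *$z$ is centred, and $s(z)\supset\bigoplus_js(x_j^U)$.*
2. *Every presentation $z=(\prod y_j)\cdot u$ has $u=0$ and $y_j^U=x_j^U$ for all $j$.*

*Proof.* Choose $\tilde V=V\oplus\mathbb R^2\subset U$. Apply Lemma 4.1 to each $x_j^{\tilde V}$ to obtain $\ell_j$ and $p_j$.

Consider a presentation $(y_j;u)$ of any point of $Z(\tilde V)$, with $y_j\in X_j(B_j)$. Write $\ell_j(y_j)$ and $p_j(y_j)$ for the values at $y_j^{\tilde V}$. Equivariance gives $p_j(y_j)\in B_j$. If all $\ell_j(y_j)>0$, put
$$P=u+\sum_jp_j(y_j),\qquad\hat y_j=y_j\cdot(P-p_j(y_j))\in X_j(\tilde V).$$
Call the presentation *good* if moreover all $\ell_j(\hat y_j)>0$. In that case $p_j(\hat y_j)=P$.

*Claim: goodness, and the tuple $(\hat y_j)$ of a good presentation, depend only on the point presented.*

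Let $F$ be a bounded continuous function on $\prod X_j(\tilde V)$. Define
$$\Psi_F(y_j;u)=F\big((\hat y_j)_j\big)\cdot\min_j\ell_j(\hat y_j)$$
if all $\ell_j(y_j)>0$, and $\Psi_F=0$ otherwise. Since $|P-p_j(y_j)|\ge|u|$, we have
$$|\Psi_F|\le\|F\|\cdot\min_j(\ell_j(y_j)-|u|^2)_+.$$
So $\Psi_F$ is continuous on (2.1).

Consider a move relating $(y_j\cdot w;u)$ to $(y_j;w+u)$. If $\ell_j(y_j\cdot w)>0$, then by (4.1) it changes neither $P$ nor any $\hat y_i$. Otherwise $\Psi_F$ vanishes on both sides. Hence $\Psi_F$ descends to $Z(\tilde V)$. The function $\Psi_1$ detects goodness, and the quotients $\Psi_F/\Psi_1$ determine $(\hat y_j)$. This proves the claim.

(2) The presentation $(x_j;0)$ of $z^{\tilde V}$ is good, with $P=0$ and $\hat x_j=x_j^{\tilde V}$. So $(y_j;u)$ is good with $P=0$. The summands of $P$ are mutually orthogonal, so they all vanish. Thus $u=0$ and $y_j^{\tilde V}=\hat y_j=x_j^{\tilde V}$.

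(1) For small nonzero $u\in\mathbb R^2$, the presentation $(x_j;u)$ of $z\cdot u$ is good, with $P=u$ and $\hat x_j=x_j\cdot u$. By the claim and equivariance, an isometry that fixes $z\cdot u$ also fixes $u$ and every $x_j\cdot u$.

So $z$ is not inert. Put $A=s(z)$. Since $\operatorname{Fix}(A+u)$ fixes $u$, the vector $u$ lies in the span of $A+u$. Hence $0\in A$.

Now let $u\to0$ along a line $L$. Then $x_j^{\tilde V}$ is fixed by $\operatorname{Fix}(A\oplus L)$ and by $\operatorname{Fix}(V)$, hence by $\operatorname{Fix}(A)$. For any further space $U'$ and $0\ne u'\in U'$, the point $x_j^{\tilde V}\cdot u'$ is therefore fixed by $\operatorname{Fix}(A\oplus U')$ and by $\operatorname{Fix}(V\oplus\mathbb Ru')$. By Lemma 3.1 it is fixed by $\operatorname{Fix}(A\oplus\mathbb Ru')$. So $A$ supports $x_j^{\tilde V}$, and hence also $x_j^U$. ∎

## 5. Only centred points contribute

Call an orthogonal spectrum *small* if it is generated by compact subsets of finitely many levels. Its levels are then compact, and the ranks of its points are bounded.

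Let $H$ be the system of a $G$-family of small spectra. The rank of a tuple $(x_j)$ is the sum of the ranks of its entries. A tuple is centred if all its entries are. The tuples of rank at most $m$ form a closed subsystem $H^{\le m}$. We obtain a finite filtration
$$H^{\le-1}\subset H^{\le0}\subset\dots\subset H,\qquad H_m=H^{\le m}/H^{\le m-1}\quad(m\ge0).$$
Everything in this section also applies to a single small $G$-spectrum: take a one-element family, and use $N_n$ in place of $V_n$.

A *pure space* over a representation $N$ is a compact based $G$-space $K$ with a continuous equivariant map
$$k\mapsto v(k)+W(k),\qquad v(k)\perp W(k),$$
from $K\setminus*$ to the space of affine $m$-planes in $N$. A morphism is a based $G$-map that preserves the plane of every point not sent to $*$.

The space $K\wedge S^U$ is pure over $N\oplus U$, with $v(k\wedge u)=v(k)+u$. The space $H_m(V)$ is pure over $V^J$, via $\prod s(x_j)$. The structure maps of $H_m$ are morphisms, since nested planes of equal dimension coincide.

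We use the deformation to the normal cone. With $k$ ranging over $K\setminus*$, define three functors of pure spaces:
$$\begin{aligned}
\operatorname{Th}K&=\{(k,b):b\perp W(k),\ v(k)=0\}^+,\\
\operatorname{Def}K&=\{(k,b,\lambda):b\perp W(k),\ \lambda\in[0,1],\ v(k)=\lambda b\}^+,\\
\operatorname{Bl}K&=\{(k,e):e\perp W(k),\ |e|=1,\ v(k)=|v(k)|\,e\}^+.
\end{aligned}$$
Thus $\operatorname{Th}K$ is a Thom space over the closed *centred locus* $K^0=\{v=0\}\cup\{*\}$.

The slices $\lambda=1$ and $\lambda=0$ give closed embeddings $K\to\operatorname{Def}K\leftarrow\operatorname{Th}K$. They are compatible with suspension, by the natural homeomorphism
$$(\operatorname{Def}K)\wedge S^U\cong\operatorname{Def}(K\wedge S^U),\qquad(k,b,\lambda)\wedge u\mapsto(k\wedge\lambda u,\ b+u,\ \lambda).\tag{5.1}$$
So a system of pure spaces $K$ gives morphisms of systems $K\to\operatorname{Def}K\leftarrow\operatorname{Th}K$.

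**Lemma 5.1.** *For a pure space $K$, the map $h_*((\operatorname{Th}K)^G)\to h_*((\operatorname{Def}K)^G)$ is an isomorphism. There is also a natural isomorphism*
$$h_*((\operatorname{Def}K/K)^G)\cong h_{*-1}((\operatorname{Bl}K)^G).$$

*Proof.* The quotient $\operatorname{Def}K/\operatorname{Th}K$ is $((K\setminus*)\times(0,1])^+$, which is a cone.

In $\operatorname{Def}K/K$, the closed subspace $b=0$ is the cone $((K^0\setminus*)\times[0,1))^+$. Its complement is homeomorphic to $(\operatorname{Bl}K\setminus*)\times(0,\infty)$, by
$$(k,b,\lambda)\mapsto(k,\ b/|b|,\ |b|-|v(k)|).$$
Take fixed points and apply the long exact sequences. ∎

**Proposition 5.2.** *For a $G$-family of small spectra, $h^G_*(H^{\le-1})=0$. For $m\geq0$, both maps*
$$h^G_*(H_m)\to h^G_*(\operatorname{Def}H_m)\leftarrow h^G_*(\operatorname{Th}H_m)$$
*are isomorphisms.*

*Proof.* Put $V=V_n$ and $U=V_{n+1}\ominus V_n$.

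Filter $H^{\le-1}$ by the closed subsystems of tuples with at least $i$ inert entries, for $i\geq1$. Away from the base point of a subquotient, the set of inert indices is nonempty and locally constant. If $x_j$ is inert, then $x_j\cdot u_j$ depends only on $|u_j|$. Replace $|u_j|$ by $|u_j|+t$ at all inert indices, for $t\in[0,\infty]$. This is a $G$-nullhomotopy of the structure map of the subquotient. So $h^G_*(H^{\le-1})=0$.

For the second claim, by Lemma 5.1 and (5.1) it suffices to show that
$$\operatorname{Bl}\big(H_m(V)\wedge S^{U^J}\big)\to\operatorname{Bl}\big(H_m(V\oplus U)\big)\tag{5.2}$$
is $G$-nullhomotopic. We do this by pushing supports away from the origin.

Let $x\in X_j(V)$ have smallest support $v+W$. Let $b\in(V\oplus U)\ominus W$ satisfy $|b|\ge|v|$. Choose $w\in U$ with $|v+w|=|b|$, and $g\in\operatorname{Fix}(W)$ with $g(v+w)=b$. Put
$$x[b]=g(x\cdot w)\in X_j(V\oplus U).$$
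This is independent of the choices. Indeed, two choices of $w$ differ by $O(U)$. For fixed $w$, two choices of $g$ differ by $\operatorname{Fix}(W+v+w)$, which fixes $x\cdot w$; when $w=0$ this uses Lemma 3.2(3). The plane $b+W$ supports $x[b]$, and $x[v+u]=x\cdot u$ for $u\in U$.

A non-base point of the source of (5.2) is a triple $((x_j),(u_j),(e_j))$ with $v(x_j)+u_j=\rho e_j$ for a common $\rho\ge0$. For $t\in[0,\infty)$ send it to
$$\Big(\big(x_j[(\rho+t)e_j]\big)_j,\ (e_j)_j\Big).$$
This formula is equivariant, and at $t=0$ it is (5.2).

To check continuity, adjoin the choices $(w_j,g_j)$ to the variables. Forgetting them is a proper surjection of locally compact spaces. On the enlarged space the formula is continuous. It tends to the base point at infinity, since there $(x_j)$ tends to $*$ in $H_m(V)$ or $(w_j)$ tends to $\infty$. So it descends to a continuous map on the cone of the source. ∎

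## 6. Proof of Theorem 2.1

Let $(X_j)$ be a $G$-family of paracompact spectra. Choose a $G$-invariant family of small subspectra $X'_j\subset X_j$. Let $H'\subset H$ be its system, and let $Z'\subset Z$ be the **image** of $\bigwedge X'_j$. Then $Z'$ is small. We first show that
$$\mu:h^G_*(H')\to h^G_*(Z')\quad\text{is an isomorphism.}\tag{6.1}$$

By Lemma 3.3, $\mu$ preserves the rank filtrations and induces morphisms of pure systems on the subquotients. Denote these subquotients by $H_m$ and $Z_m$, dropping the primes. By Proposition 5.2 and the five lemma, it suffices to treat
$$\mu:\operatorname{Th}H_m\to\operatorname{Th}Z_m.\tag{6.2}$$
Until (6.1) is proved, all presentations have their entries in the $X'_j$.

### Step 1. Factorization is continuous

**Lemma 6.1.** *Let $N\subset U$ with $\dim U\ge|J|(\dim N+3)+3$. There is a continuous based map $r:Z_m^0(N)\to H_m^0(U)$ given by*
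$$r\Big(\prod x_j\Big)=\begin{cases}(x_j^U)_j&\text{if this tuple is centred of rank }m,\\ *&\text{otherwise.}\end{cases}$$

*Proof.* By Lemma 3.3(1) and Proposition 4.2(2), $r$ is well defined. Both spaces are compact, so it suffices to show that its graph is closed.

Let $(z_i,r(z_i))\to(z,y)$ be a convergent net. We may assume that all $z_i\ne*$. The space of presentations with $u=0$ is compact. So after passing to a subnet, we have presentations $z_i=\prod_j x_{ij}$ converging to some $\prod_j x_j$. This limit has rank at most $m$, and its class in $Z_m(N)$ is $z$. If $y$ and $r(z)$ are both the base point, there is nothing to prove.

Suppose $y\ne*$. Then $y=(x_j^U)$ is centred of rank $m$. By Proposition 4.2(1), $\prod x_j$ is centred of rank $m$. So $r(z)=y$.

Suppose $r(z)\ne*$. Choose $N\subset U'\subset U$ with $U'$ of codimension $3$ in $U$, and choose $\tilde N=N\oplus\mathbb R^3\subset U$. By Proposition 4.2(1), $z^{U'}$ is centred of rank $m$. By semicontinuity, $z_i^{U'}$ eventually has rank at least $m$. It then has the same support as $z_i$, so it is centred.

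By Lemma 3.3(2), the tuple $(x_{ij}^{\tilde N})_j$ is centred. By Proposition 4.2(1), its rank is at most $m$. By semicontinuity again, $(x_{ij}^U)_j$ eventually has rank at least $m$. So these two tuples have the same supports, and both are centred of rank $m$. Thus $r(z_i)=(x_{ij}^U)_j$, which converges to $r(z)$. ∎

### Step 2. A stable homotopy inverse

This step adapts the rotation argument for the box product of orthogonal spaces [S18, Theorem 1.3.2].

Fix $V=V_n$ and $N=V^J$. Choose a later term $V'=V\oplus U$ of the sequence such that $U$ satisfies the bound in Lemma 6.1 and there is an equivariant isometric embedding $\iota:N\to U$. Use $\iota$ to define $r$, which is then $G$-equivariant. Put $N'=(V')^J=N\oplus U^J$. Let $\iota_j:N\to U^J$ be $\iota$ followed by the inclusion of the $j$-th summand.

Given pairwise orthogonal subspaces $W_j\subset N$, define $R_\theta\in O(N')$ as follows. For $w\in W_j$ put
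$$R_\theta w=\cos\theta\,w+\sin\theta\,\iota_jw,\qquad R_\theta\iota_jw=-\sin\theta\,w+\cos\theta\,\iota_jw.$$
On the orthogonal complement of all these vectors, $R_\theta$ is the identity.

Let $z=\prod x_j$ be a non-base point of $Z_m^0(N)$, with $x_j\in X'_j(B_j)$. Let $y_j\in X_j'(U)$ be the image of $x_j$ under $\iota$. If $R'$ is the rotation $R_{\pi/2}$ formed from the subspaces $B_j$, then
$$R'(z^{N'})=\mu\big((y_j^{V'})_j\big).\tag{6.3}$$

If $r(z)=*$, then by Proposition 4.2(1) the tuple $(y_j)$ is not centred or has rank less than $m$. By (6.3) and Lemma 3.3, $z^{N'}$ is then the base point of $Z^0_m(N')$.

If $r(z)\ne*$, put $W_j=\iota^{-1}s(y_j)\subset B_j$, and let $R_\theta(z)$ be the associated rotation. It depends continuously and equivariantly on $z$. By Proposition 4.2(1), $s(z)=\bigoplus W_j$. The isometries $R_{\pi/2}(z)$ and $R'$ agree on this subspace. So by Lemma 3.2(3), equation (6.3) also holds with $R_{\pi/2}(z)$ in place of $R'$.

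Define a $G$-map
$$\nu:\operatorname{Th}Z_m(N)\wedge S^{U^J}\to\operatorname{Th}H_m(V'),\qquad(z,b)\wedge u\mapsto\big(r(z)^{V'},\ R_{\pi/2}(z)(b+u)\big).$$
It is continuous also where $r(z)=*$ or $b+u=\infty$, because the rotations preserve length. We compute both composites.

First, $\mu\nu$ sends $(z,b)\wedge u$ to $R_{\pi/2}(z)(z^{N'},b+u)$. Replacing $\pi/2$ by $\theta\in[0,\pi/2]$ gives a $G$-homotopy to the structure map of $\operatorname{Th}Z_m$. Where $R_\theta(z)$ is undefined, the structure map takes the value $*$. The homotopy is continuous there because $O(N')$ is compact and fixes $*$.

Second, let $x=(x_j)$ be a non-base point of $H^0_m(V)$. Form $R_\theta$ from the subspaces $s(x_j)$, each placed in the $j$-th summand of $N$. Then $R_\theta$ lies in $O(V')^J$, and so acts on $\operatorname{Th}H_m(V')$. We claim that
$$\nu\big(\mu(x,b)\wedge u\big)=R_{\pi/2}(x^{V'},b+u).$$
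If $r(\mu x)\ne*$, this follows from Lemma 3.2(3), applied to each $x_j$. If $r(\mu x)=*$, then Proposition 4.2(1) shows that $x$ is no longer centred of rank $m$ at level $U$, so both sides are the base point. Varying $\theta$ now gives a $G$-homotopy from $\nu\circ(\mu\wedge S^{U^J})$ to the structure map of $\operatorname{Th}H_m$.

The first composite shows that (6.2) is surjective on $h^G_*$, and the second that it is injective. This proves (6.1).

### Step 3. Passage to the whole spectrum

By Lemma 2.2, $h^G_*(H)$ is the filtered colimit of the groups $h^G_*(H')$. It remains to show that $h^G_*(Z)$ is the colimit of the groups $h^G_*(Z')$. We do not claim that every compact subset of $Z(V)$ lies in some $Z'$. It is enough to capture its centred points.

Let $Z''\subset Z$ be generated by a $G$-invariant compact set $C\subset Z(V)$. Put $\tilde V=V\oplus\mathbb R^3$, and choose $V'\supset V$ of dimension $|J|\dim\tilde V$. Let
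$$A=\{z\in C:z^{V'}\text{ is centred}\}.$$
By Lemma 3.3 and Proposition 4.2(2), every presentation of a point $z\in A$ has $u=0$, and the points $x_j^{\tilde V}$ depend only on $z$.

Apply Lemma 2.2 to the quotient map from (2.1), with $E_0=\{u=0\}$. It shows that these points lie in compact subsets of the spaces $X_j(\tilde V)$. So they lie in every sufficiently large family $(X_j')$. By Lemma 3.3(2), we then have $z^{V'}\in Z'$ for all $z\in A$.

In levels of dimension at least $\dim V'$, every centred point of $Z''$ is an isometric copy of $z\cdot0$ for some $z\in A$. Hence $Z'$ and $Z'\cup Z''$ have the same centred points in these levels. By Proposition 5.2 and the five lemma,
$$h^G_*(Z')\to h^G_*(Z'\cup Z'')$$
is an isomorphism for all sufficiently large $(X_j')$.

Every class in $h^G_*(Z)$, and every relation between classes, is carried by some compact $C$. So $\operatorname{colim}h^G_*(Z')\to h^G_*(Z)$ is bijective. With (6.1), this proves Theorem 2.1. ∎

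## 7. Symmetric spectra: proof of Theorem C

We describe simplicial sets by their realizations. Level $n$ of $\Sigma^\infty S^1$ is
$$\{(t,x_1,\dots,x_n)\in(0,1)^{1+n}\}^+.$$
Its open simplices, apart from the base point, are given by the weak orderings of the coordinates.

Let $A_n$ consist of the base point and all points for which

- $x_i=t$ for some $i$, or
- $x_i\le t$ for at least two indices $i$.

This is a $\Sigma_n$-invariant subcomplex, and the $A_n$ form a subspectrum $A$. Put
$$X=\Sigma^\infty S^1/A.$$
Then $X_n=D_0^+\vee D_1^+\vee\dots\vee D_n^+$, where the $D_i$ are the open convex sets
$$D_0=\{x_k>t\text{ for all }k\},\qquad D_i=\{x_i<t,\ x_k>t\text{ for }k\ne i\}.$$
The summands with $i\ge1$ form a subspectrum $Q$, with $Q_1\cong S^2$. Let $F=F_1Q_1$ be the free symmetric spectrum on $Q_1$ in level $1$. Let $f:F\to Q\subset X$ be the canonical morphism.

**The morphism $f$ is stably a split monomorphism.** In level $n$, the morphism $F\to Q$ is the wedge of the collapse maps $\{x_i<t\}^+\to D_i^+$. The morphism $\Sigma^\infty S^1\to X/Q$ is the collapse onto $D_0^+$. Each of these maps collapses a compactified open convex set onto a nonempty open convex subset. So both morphisms are level equivalences.

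Since $F\cong F_1S^2$ is stably equivalent to $S^1$, we obtain an exact triangle
$$S^1\xrightarrow{\,f\,}X\to S^1\to S^2$$
in the stable homotopy category. The last map vanishes, so $f$ splits. Hence $f\wedge^Lf$ is the inclusion of a wedge summand $S^2$ of $X\wedge^LX$.

**The morphism $f\wedge f$ is constant.** The smash product preserves colimits in each variable. So $(X\wedge X)_n$ is obtained from $\{(t,t',x_1,\dots,x_n)\}^+$ by collapsing all points with $(t,x)\in A_n$ or $(t',x)\in A_n$.

The spectrum $F\wedge F=F_2(Q_1\wedge Q_1)$ is generated by the points $(t,t',x_1,x_2)$ with $x_1<t$ and $x_2<t'$. At such a point both $x_1$ and $x_2$ are smaller than $\max(t,t')$. So $f\wedge f$ sends it to the base point.

Since $F$ is cofibrant, naturality now shows that $X\wedge^LX\to X\wedge X$ vanishes on the summand $S^2$. This proves (1).

**The contractible example.** Let $X^c\to X$ be a levelwise trivial fibration with cofibrant source, and let $C$ be its mapping cone. Then $C$ is levelwise weakly contractible.

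The spectrum $C\wedge X$ is the cone of $X^c\wedge X\to X\wedge X$. This morphism represents the comparison map in (1), so $C\wedge X$ is not stably trivial. Smashing with a cofibrant spectrum preserves level equivalences [HSS, §5.3]. Hence $C\wedge X^c$ is levelwise weakly contractible, and $C\wedge X\to C\wedge C$ is a $\pi_*$-isomorphism. So $C\wedge C$ is not stably trivial.

Finally we use the action of the injection monoid $M$ on naive homotopy groups. By [S08], a symmetric spectrum is semistable exactly when this action is trivial. Also $\pi_k(F_nK)\cong\mathcal P_n\otimes\pi^s_{k+n}K$, where $\mathcal P_n$ is the free abelian group on the injections $\{1,\dots,n\}\to\{1,2,\dots\}$. Thus $\pi_2(F\wedge F)\cong\mathcal P_2$, while $\pi_2F$ and $\pi_2X$ are torsion groups.

Lift $f$ to $X^c$ and consider
$$F\wedge F\to F\wedge X\to X^c\wedge X.$$
The cones of these two morphisms are level equivalent to $S^1\wedge F$ and $S^1\wedge X$, whose groups $\pi_3$ are torsion. So the torsion-free module $\mathcal P_2$ embeds in $\pi_2(X^c\wedge X)$.

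Since $f\wedge f$ is constant, this copy of $\mathcal P_2$ lies in the kernel of the map to $\pi_2(X\wedge X)$. That kernel is a quotient of the $M$-module $\pi_3(C\wedge X)\cong\pi_3(C\wedge C)$. So $M$ acts nontrivially on $\pi_3(C\wedge C)$, and $C\wedge C$ is not semistable. ∎
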